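\documentclass[12pt]{amsart}
\usepackage{amssymb, amsthm, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmpl}[thm]{Example}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\renewcommand{\Pr}{\operatorname{P}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}

\title[A Law of Iterated Logarithm on Superdiffusive Groups]{A Law of Iterated Logarithm for Superdiffusive Random Walks on Arbitrary Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

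\begin{document}

\begin{abstract}
We prove a Law of Iterated Logarithm for symmetric, finitely supported random walks on groups, assuming only that the speed is regular and superdiffusive. In particular, if $\E|W_n|\simeq n^\beta$ with $\beta>\frac12$, then almost surely, for all large $n$,
$$\frac{c\,n^\beta}{(\log\log n)^{\beta(2\beta+1)/(2\beta-1)}}\leq|W_n|\leq Cn^\beta(\log\log n)^{1-\beta}.$$
This holds for word metrics and for all other left-invariant metrics, and in that generality both exponents are optimal for $\frac12<\beta<1$. The main tool is a Carne--Varopoulos inequality for balls in which the volume of the ball does not appear.
\end{abstract}

\maketitle

\section{Introduction}

Let $W_n$ be a random walk on a finitely generated group $G$, whose step distribution is symmetric and has finite support, and write $|W_n|$ for its distance from the identity. Most of what is known about this distance concerns its expectation. A single trajectory may behave differently: at infinitely many times it can be much farther from the origin than expected, or much closer to it. The size of these fluctuations has been found for a few families of groups, each time by using the particular structure of the family.

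In this article we show that above the diffusive scale no structure is needed. On every group, a regular superdiffusive speed determines the distance of almost every trajectory up to a power of $\log\log n$. We also find the optimal powers within the class of left-invariant metrics.

\subsection{The speed}
The function $\E|W_n|$ is the \textbf{speed} of the walk. If $G$ is infinite and the steps generate it, then $\sqrt n\lesssim\E|W_n|\lesssim n$, the lower bound being a theorem of Lee and Peres \cite{LP}. (The constants hidden in $\lesssim$ and $\simeq$ may depend on the walk, but not on $n$.) Intermediate speeds were first found by Erschler \cite{Er}. Amir and Vir\'ag \cite{AV} obtained $n^\beta$ for all $\frac34\leq\beta<1$, and Brieussel and Zheng \cite{BZ} obtained every function $f$ for which $f(x)/\sqrt x$ and $x/f(x)$ are non-decreasing. So superdiffusive walks are plentiful, but there is no structure theory for the groups that carry them.

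\subsection{Almost sure fluctuations}
As in \cite{Re,AB}, a function $h$ is called an \textbf{upper scaling function} if $\limsup|W_n|/h(n)$ is almost surely positive and finite. It is a \textbf{lower scaling function} if the same is true of $\liminf|W_n|/h(n)$.

For diffusive walks, Laws of Iterated Logarithm at the scale $\sqrt{n\log\log n}$ were proved by Hebisch and Saloff-Coste \cite{HS} on groups of polynomial growth and by Thompson \cite{Th} on certain solvable groups. Brieussel, Tessera and Zheng \cite{BTZ} recently extended the upper bound to solvable groups of finite Pr\"ufer rank.

For superdiffusive walks, Revelle \cite{Re} treated wreath products over $\Z$. Amir and Blachar \cite{AB}, whose article is our starting point, treated the groups of \cite{BZ} with expander lamps. For speed $f$, slightly above diffusive or faster, they found the scaling functions
\begin{equation}\label{eq:AB}
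\log\log n\cdot f\left(\frac{n}{\log\log n}\right)\qquad\text{and}\qquad\frac{f(n\log\log n)}{\log\log n}.
\end{equation}

On a general group the difficulty is to bound the probability that $|W_n|$ is small. Lee, Peres and Smart \cite{LPS} proved that $\Pr(|W_n|\leq\eps\sqrt n)\leq C\eps$ for $n\ge\eps^{-2}$. Hutchcroft \cite{Hu} proved an inequality in terms of the isoperimetric and spectral profiles, which gives much faster decay of this probability when the profiles are regular. These estimates do not refer to the actual speed of the walk. The work of Peres and Zheng \cite{PZ} shows that a large speed forces $\Pr(W_n=\id)$ to be small. But a ball of radius $\eps n^\beta$ may have $\exp(c\eps n^\beta)$ elements, too many for a union bound. This leaves the following question.

\begin{ques}\label{q}
Suppose that $\E|W_n|\simeq n^\beta$. Does $|W_n|$ almost surely stay within a power of $\log\log n$ of $n^\beta$?
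\end{ques}

For $\beta=\frac12$ the answer is no, even for transient walks: on $\Z^3$ one has $|W_n|\leq\sqrt n/\log n$ infinitely often \cite{DE}. We show that it is yes for every $\beta>\frac12$. To our knowledge, even the bound $|W_n|\ge n^{\beta-o(1)}$ was not known for $\frac12<\beta<1$.

\subsection{Main results}
A \textbf{length function} on $G$ is a map $|\cdot|\colon G\to[0,\infty)$ with $|\id|=0$, $|g^{-1}|=|g|$ and $|gh|\leq|g|+|h|$. We put $d(x,y)=|x^{-1}y|$. The main example is word length, and any isometric action on a metric space gives another. Throughout, $G$ is any group with a length function, and $W_n$ is a symmetric, finitely supported random walk started at $\id$. We rescale the length so that $|W_1|\leq1$.

\begin{thm}\label{thm:main}
Let $\frac12<\beta\leq1$ and $\kappa=\frac{2\beta+1}{2\beta-1}$. Suppose that $\E|W_n|\simeq f(n)$, where $f\colon[1,\infty)\to[1,\infty)$ is such that $\frac{f(x)}{x^\beta}$ and $\frac{x}{f(x)}$ are non-decreasing. Then $W_n$ has a non-decreasing lower scaling function $\underline h$ and a non-decreasing upper scaling function $\overline h$ which satisfy
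$$f\left(\frac{n}{(\log\log n)^\kappa}\right)\lesssim\underline h(n)\lesssim f(n)\lesssim\overline h(n)\lesssim\log\log n\cdot f\left(\frac n{\log\log n}\right).$$
\end{thm}

\begin{exmpl}
If $\E|W_n|\simeq n^\beta$ with $\beta>\frac12$, then almost surely
$$\liminf_{n\to\infty}\frac{|W_n|(\log\log n)^{\beta\kappa}}{n^\beta}>0\quad\text{and}\quad\limsup_{n\to\infty}\frac{|W_n|}{n^\beta(\log\log n)^{1-\beta}}<\infty,$$
which answers Question~\ref{q}. This applies, for instance, to the groups of \cite{AV} and to the groups of \cite{BZ} with dihedral lamps.
\end{exmpl}

By \eqref{eq:AB}, the rightmost bound in Theorem~\ref{thm:main} is attained. The leftmost one is attained as well.

\begin{thm}\label{thm:sharp}
For every $\frac12<\beta<1$ there is a length function on $\Z/5\Z*\Z/5\Z$ for which the simple random walk has speed $\E|W_n|\simeq n^\beta$ and lower scaling function $n^\beta/(\log\log n)^{\beta\kappa}$.
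\end{thm}

The statement about $\overline h$ follows from standard arguments. The substance of Theorem~\ref{thm:main} is the following small-ball estimate at the scale of the speed.

\begin{thm}\label{thm:small}
Under the assumptions of Theorem~\ref{thm:main} there are $C,c>0$ such that for all $1\leq x\leq n$,
$$\Pr\big(|W_t|\leq f(n/x)\text{ for some }t\ge n\big)\leq C\exp\left(-cx^{1/\kappa}\right).$$
\end{thm}

Lyons, Peres, Sun and Zheng \cite{LPSZ} conjectured that a transient walk spends expected time $O(r^2)$ in the ball of radius $r$. For the walks considered here we get the exact order, which is $r^{1/\beta}$ when $f(n)=n^\beta$.

\begin{cor}\label{cor:occ}
Under the assumptions of Theorem~\ref{thm:main}, the expected time spent in the ball of radius $f(m)$ around the identity is $\simeq m$.
\end{cor}

At the level of exponents, no regularity is required.

\begin{thm}\label{thm:exponent}
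Let $\underline\beta$ and $\overline\beta$ be the lower and upper limits of $\frac{\log\E|W_n|}{\log n}$. If $\underline\beta>\frac12$, then almost surely
$$\overline\beta\cdot\frac{2\underline\beta-1}{2\overline\beta-1}\leq\liminf_{n\to\infty}\frac{\log|W_n|}{\log n}\leq\limsup_{n\to\infty}\frac{\log|W_n|}{\log n}\leq\overline\beta.$$
In particular, if $\E|W_n|=n^{\beta+o(1)}$ with $\beta>\frac12$, then $|W_n|=n^{\beta+o(1)}$ almost surely.
\end{thm}

All of our lower bounds on $|W_n|$ come from one inequality. For word length, Carne \cite{Ca} and Varopoulos \cite{Va} showed that $\Pr(W_n=x)\leq2\exp(-|x|^2/2n)$. We replace the point $x$ by a ball, without paying for the number of its elements, which may even be infinite.

\begin{thm}\label{thm:CV}
There are universal constants $C,c>0$ such that for all $n\ge r\ge1$ and $x\in G$,
$$\Pr\big(d(W_n,x)\leq r\big)\leq C\exp\left(-\frac{c|x|^2}{rn}\right).$$
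\end{thm}

\begin{rem}
The length function of Theorem~\ref{thm:sharp} is not a word length. For word lengths with speed $n^\beta$, the best universal power of $\log\log n$ in the lower bound is at least $1-\beta$ by \eqref{eq:AB}, and at most $\beta\kappa$. We do not determine it.
\end{rem}

\begin{rem}
The letters $C,c$ denote positive constants which may differ from one occurrence to the next. Constants with a subscript are fixed once chosen. We write $\gamma=1/\kappa=\frac{2\beta-1}{2\beta+1}$.
\end{rem}

\section{The maximal distance}\label{sec:max}

Let $\mu$ be the step distribution, and set
$$M_n=\max_{t\leq n}|W_t|,\qquad L(n)=\max\set{1,\ \max_{t\leq n}\E|W_t|}.$$
Under the assumptions of Theorem~\ref{thm:main} we have $L\simeq f$. The next lemma consists of the classical arguments of Ottaviani and Hoffmann-J\o rgensen (see \cite[Chapter 6]{LT}), which work in any group.

\begin{lem}\label{lem:max}
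There are universal constants $K_0\ge1$ and $c_0>0$ such that for all $n$:
\begin{enumerate}
\item $\Pr(M_n>j(u+1))\leq\Pr(M_n>u)^j$ for all $u\ge0$ and integers $j\ge1$;
\item $\E\exp\big(M_n/(K_0L(n))\big)\leq2$;
\item if $L(n)>1$, then $\Pr(M_n\ge L(n)/2)\ge c_0$.
\end{enumerate}
\end{lem}
\begin{proof}
At the first time $t$ with $|W_t|>u$ we have $|W_t|\leq u+1$. The strong Markov property and induction on $j$ give (1).

Write $L=L(n)$ and stop at the first $t\leq n$ with $|W_t|>8L$. By Markov's inequality, $d(W_t,W_n)\leq2L$ with conditional probability at least $\frac12$. Hence $\Pr(M_n>8L)\leq2\Pr(|W_n|>6L)\leq\frac13$. By (1), $\Pr(M_n>9jL)\leq3^{-j}$, which gives (2). If $L>1$, then $\E M_n\ge L$ and $\E M_n^2\leq CL^2$, so (3) follows from the Paley--Zygmund inequality.
\end{proof}

\section{Sketch of the proof}

Take $f(n)=n^\beta$, $n=km$ and $r\simeq m^\beta$, so that the walk makes $k$ moves of typical size $r$. Suppose that $|W_n|\leq r$, and let $R$ be a small multiple of $(n/A)^\beta$. If the walk never left the ball of radius $R$, then it moved less than usual in each of $A$ independent time intervals, which has probability at most $e^{-cA}$. Otherwise it reached distance $R$ and then found its way back to a ball of radius $r$. We will show that this has probability at most $C\exp(-cR^2/(kr^2))$, just as for a symmetric walk on the line with $k$ steps of size $r$. The two bounds agree when $A=k^\gamma$.

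To prove the second bound we conjugate the Markov operator by $e^{\lambda|\cdot|}$, as in the method of Davies \cite{Da}. In $\ell^2(G)$, self-adjointness shows that one step changes the norm by a factor of at most $1+O(\lambda^2)$. However, the indicator of a ball has a huge $\ell^2$-norm. In Section~\ref{sec:norm} we introduce a norm in which this indicator has norm $1$. It is not a Hilbert norm, but the cancellation due to symmetry survives up to an error linear in $\lambda$. This error does not depend on the size of the steps, so it can be paid just once per long block of steps. In Section~\ref{sec:far} we use longer and longer blocks to make it negligible. The small-ball estimates follow in Section~\ref{sec:small}.

Section~\ref{sec:layer} is needed only for Theorem~\ref{thm:sharp}. There we build, at a single scale, a length function for which the argument above loses nothing. Theorems~\ref{thm:main} and~\ref{thm:sharp} are proved in Section~\ref{sec:proof}. Appendix~\ref{app} contains three elementary estimates on independent signs.

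\section{The packing norm}\label{sec:norm}

In this section $\nu$ is a symmetric, finitely supported probability measure on $G$. No bound on the length of its steps is assumed. Functions denoted $v$ or $w$ are non-negative and finitely supported.

\begin{defn}
A set $P\subseteq G$ is \textbf{separated} if $d(y,z)>2$ for all distinct $y,z\in P$. The \textbf{packing norm} of $v$ is given by
$$\|v\|^2=\max_{P\text{ separated}}\ \sum_{y\in P}v(y)^2.$$
For each $v$ we fix a finite separated set $P(v)$ attaining the maximum.
\end{defn}

This norm is monotone and invariant under left translations, and $v(x)\leq\|v\|$ for all $x$. The indicator of a finite subset of a ball of radius $1$ has norm at most $1$.

Largest separated sets are a classical substitute for Haar measure; see for example \cite{PSZ,HR}. The next lemma is a weighted form of the exchange argument used in \cite{PSZ}.

\begin{lem}\label{lem:exchange}
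Let $\varphi\colon G\to[0,\infty)$ satisfy $|\varphi(y)-\varphi(z)|\leq\eta$ whenever $d(y,z)\leq2$. Then for every $v$ and every separated set $Q$,
$$\sum_{z\in Q}v(z)^2\varphi(z)\leq\sum_{y\in P(v)}v(y)^2(\varphi(y)+\eta).$$
\end{lem}
\begin{proof}
For $t\ge0$ let $Q_t=\set{z\in Q:\varphi(z)>t}$ and $P_t=\{y\in P(v):\varphi(y)+\eta>t\}$. Every point of $P(v)\setminus P_t$ is at distance more than $2$ from every point of $Q_t$, so the union of these two sets is separated. By the maximality of $P(v)$ we get $\sum_{Q_t}v^2\leq\sum_{P_t}v^2$. Now integrate over $t$.
\end{proof}

Put $D_g(y)=|y|-|gy|$. Then
\begin{equation}\label{eq:D}
|D_g(y)|\leq|g|,\quad D_{g^{-1}}(gy)=-D_g(y),\quad|D_g(y)-D_g(z)|\leq2d(y,z).
\end{equation}
For real $\lambda$ define
$$(T_{\nu,\lambda}v)(y)=\sum_g\nu(g)e^{\lambda D_g(y)}v(gy).$$
For $\lambda>0$ let $\Psi(\nu,\lambda)$ be the supremum of $\|T_{\nu,\pm\lambda}v\|$ over both signs and all $v$ with $\|v\|=1$. Since $T_{\nu,\lambda}T_{\nu',\lambda}=T_{\nu'*\nu,\lambda}$, and by the triangle inequality,
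\begin{equation}\label{eq:Psi}
\Psi(\nu'*\nu,\lambda)\leq\Psi(\nu',\lambda)\Psi(\nu,\lambda),\qquad\Psi(\nu,\lambda)\leq\sum_g\nu(g)e^{\lambda|g|}.
\end{equation}

The key point is that multiplying $\lambda$ by a small number $\theta$ gains a factor of $\theta^2$, up to errors which do not depend on $\nu$.

\begin{prop}\label{prop:key}
For all $\lambda>0$, $0<\theta\leq\frac1{100}$ and integers $N\ge0$,
$$\log\Psi(\nu^{*N},\theta\lambda)\leq N\Big(\theta^2\big(\Psi(\nu,\lambda)-1\big)+4\theta\lambda\Big)+2\sqrt\theta.$$
\end{prop}
\begin{proof}
Let $a=\sinh\sqrt\theta\leq2\sqrt\theta$, and let $\phi(s)$ be $\sinh(\theta s)$ truncated to the interval $[-a,a]$. The function $\phi$ is odd and $2\theta$-Lipschitz. We claim that for all real $s$,
\begin{equation}\label{eq:elem}
e^{\theta s}\leq(1-\theta^2-a)+\theta^2\cosh s+(a+\phi(s)).
\end{equation}
For $s\leq\theta^{-1/2}$ this is the sum of the inequalities $\sinh(\theta s)\leq\phi(s)$ and $\cosh(\theta s)\leq1+\theta^2(\cosh s-1)$. For $s\ge\theta^{-1/2}\ge10$ the right side has the larger derivative, because $e^{-\theta s}\sinh s\ge s^2\ge1/\theta$. This proves \eqref{eq:elem}.

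We bound $T_{\nu,\theta\lambda}^N$; for the other sign, replace $D_g$ by $-D_g$ throughout. Write $\phi_g(y)=\phi(\lambda D_g(y))$. By \eqref{eq:D}, we have $\phi_g(y)=-\phi_{g^{-1}}(gy)$, and $\phi_g$ changes by at most $8\theta\lambda$ between points at distance at most $2$. For $\|v\|=1$ put
$$b(v)=\sum_g\nu(g)\sum_{y\in P(v)}v(y)^2\phi_g(y)\in[-a,a].$$

Fix $v$ with $\|v\|=1$, and let $w=T_{\nu,\theta\lambda}v/\|T_{\nu,\theta\lambda}v\|$. For a function $F(g,y)$ write
$$\langle F\rangle=\sum_g\nu(g)\sum_{y\in P(w)}w(y)v(gy)F(g,y).$$
Then $\|T_{\nu,\theta\lambda}v\|=\langle e^{\theta\lambda D}\rangle$. Each set $gP(w)$ is separated, so the Cauchy--Schwarz inequality gives
$$\langle1\rangle\leq1,\qquad\langle e^{\pm\lambda D}\rangle=\sum_{y\in P(w)}w(y)\,(T_{\nu,\pm\lambda}v)(y)\leq\Psi(\nu,\lambda).$$
For the last term of \eqref{eq:elem}, use $a+\phi_g\ge0$ and $2w(y)v(gy)\leq w(y)^2+v(gy)^2$ to get
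$$2\langle a+\phi_g\rangle\leq a+b(w)+\sum_g\nu(g)\sum_{z\in gP(w)}v(z)^2\big(a-\phi_{g^{-1}}(z)\big).$$
For each $g$, apply Lemma~\ref{lem:exchange} with $Q=gP(w)$ and $\varphi=a-\phi_{g^{-1}}$. As $\nu$ is symmetric, the double sum is at most $a+8\theta\lambda-b(v)$.

We now insert these three bounds in \eqref{eq:elem} with $s=\lambda D_g(y)$. Since $1-\theta^2-a\ge0$ and $\log(1+x)\leq x$, we obtain
$$\log\|T_{\nu,\theta\lambda}v\|\leq\theta^2\big(\Psi(\nu,\lambda)-1\big)+4\theta\lambda+\frac{b(w)-b(v)}2.$$
Apply this to $v$, then to $w$, and so on, $N$ times in all. The last terms telescope to at most $a$, and the proposition follows.
\end{proof}

\section{Bounds on the probability of a distant ball}\label{sec:far}

We first iterate Proposition~\ref{prop:key}.

\begin{lem}\label{lem:iterate}
There is a universal constant $V_0$ with the following property. If $\nu$ is symmetric and finitely supported, and $\sum_g\nu(g)e^{|g|}\leq2$, then for all $n\ge0$ and $0<\lambda\leq1$,
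$$\log\Psi(\nu^{*n},\lambda)\leq V_0\lambda^2n+1.$$
\end{lem}
\begin{proof}
Write $\psi(n,\lambda)=\log\Psi(\nu^{*n},\lambda)$. By \eqref{eq:Psi} and Jensen's inequality, $\psi$ is subadditive in $n$ and $\psi(n,\lambda)\leq\lambda n$. Let $V(\lambda)$ be the least $V\ge1$ such that
$$\psi(n,\lambda)\leq V\lambda^2n+\lambda^{1/8}\quad\text{for all }n\ge0.$$
Then $V(\lambda)\leq1/\lambda$. We claim that
\begin{equation}\label{eq:V}
V(\lambda^{3/2})\leq(1+5\lambda^{1/16})V(\lambda)\qquad\text{for }\lambda\leq\lambda_0=10^{-16}.
\end{equation}
Every $\lambda\leq\lambda_0$ is reached from a point of $(\lambda_0^{3/2},\lambda_0]$ by repeatedly raising to the power $\frac32$. So \eqref{eq:V} gives the lemma with $V_0=\lambda_0^{-3/2}\prod_{i\ge0}\big(1+5\cdot10^{-(3/2)^i}\big)$.

To prove \eqref{eq:V}, put $V=V(\lambda)$, $\eps=\lambda^{1/16}\leq\frac1{10}$ and $\theta=\lambda^{1/2}=\eps^8$. Let $p=\ceil{\eps/(V\lambda^2)}$ and $x=V\lambda^2p$, so that $\eps\leq x\leq2\eps$. For $j\leq p$ we have $\psi(j,\lambda)\leq x+\eps^2\leq(1+\eps)x$, and hence $\Psi(\nu^{*j},\lambda)-1\leq(1+4\eps)x$. Also $4\theta\lambda=4\theta^2\eps^8\leq\theta^2\eps x$. Proposition~\ref{prop:key}, applied to $\nu^{*j}$, gives
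$$\psi(Nj,\theta\lambda)\leq N(1+5\eps)\theta^2x+2\eps^4\qquad(j\leq p,\ N\ge0).$$
Write $n=Np+j$ with $0\leq j<p$, and use this bound for $Np$ and for $j$:
$$\psi(n,\theta\lambda)\leq(N+1)(1+5\eps)\theta^2x+4\eps^4\leq(1+5\eps)V(\theta\lambda)^2n+5\eps^4.$$
Since $5\eps^4\leq\eps^3=(\theta\lambda)^{1/8}$, this proves \eqref{eq:V}.
\end{proof}

The following form of Theorem~\ref{thm:CV} takes into account the time that the walk needs in order to move a distance $r$.

\begin{prop}\label{prop:far}
There are universal constants $C,c>0$ such that the following holds. Let $k,m\ge1$ be integers and let $r>0$ satisfy $\E e^{M_m/r}\leq2$. Then for all $t\leq km$ and $x\in G$,
$$\Pr\big(d(W_t,x)\leq r\big)\leq C\exp\left(-c\min\set{\frac{|x|^2}{kr^2},\frac{|x|}r}\right).$$
\end{prop}
\begin{proof}
The normalization $|W_1|\leq1$ is not used here, so we may divide the length by $r$ and assume that $r=1$. We may also assume $|x|>0$. Write $t=Nm+j$ with $N\leq k$ and $0\leq j<m$. Lemma~\ref{lem:iterate} for $\nu=\mu^{*m}$, and \eqref{eq:Psi} for $\mu^{*j}$, show that
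$$\Psi(\mu^{*t},\lambda)\leq2\exp(V_0\lambda^2k+1)\qquad(0<\lambda\leq1).$$
Let $v$ be the indicator of the finite set $\set{gx:\mu^{*t}(g)>0,\ |gx|\leq1}$. Then $\|v\|\leq1$, and therefore
$$e^{\lambda(|x|-1)}\Pr(|W_tx|\leq1)\leq(T_{\mu^{*t},\lambda}v)(x)\leq\Psi(\mu^{*t},\lambda).$$
By symmetry, $|W_tx|=d(W_t^{-1},x)$ has the same law as $d(W_t,x)$. It remains to take $\lambda=\min\set{1,|x|/(2V_0k)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CV}]
We may assume $|x|\leq2n$, as otherwise the probability vanishes. Let $m=\floor r$, so that $e^{M_m/(2r)}\leq2$. Apply Proposition~\ref{prop:far} with radius $2r$ and $k=\ceil{n/m}\leq4n/r$, and note that $|x|/r\ge|x|^2/(2rn)$.
\end{proof}

\section{Bounds on the probability of a small ball}\label{sec:small}

We begin with an estimate which holds for every speed function.

\begin{prop}\label{prop:small}
There are universal constants $C,c>0$ such that the following holds. Let $n,m,A$ be positive integers with $A\leq n$, and put $k=\ceil{n/m}$ and $p=\floor{n/A}$. Then for every $r\ge K_0L(m)$,
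$$\Pr(|W_n|\leq r)\leq e^{-c_0A}+C\exp\left(-c\min\set{\frac{L(p)^2}{kr^2},\frac{L(p)}r}\right).$$
\end{prop}
\begin{proof}
If $L(p)=1$ the claim holds for large $C$, so assume $L(p)>1$. Let $R=L(p)/5$. If $M_n\leq R$, then in each of $A$ consecutive time intervals of length $p$ the walk stays within $2R<L(p)/2$ of its position at the start of the interval. By Lemma~\ref{lem:max}(3) this has probability at most $(1-c_0)^A$.

Otherwise, stop at the first time $t\leq n$ at which $y=W_t$ satisfies $|y|>R$. Then $|W_n|=d(W'_{n-t},y^{-1})$, where $W'$ is an independent copy of the walk. By Lemma~\ref{lem:max}(2) we may apply Proposition~\ref{prop:far} to $W'$, and this gives the second term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Fix $K_1$ with $K_1f\ge f+(K_0+2)L$. Let $k,m\ge1$ be integers, and use Proposition~\ref{prop:small} with $n=km$, $r=K_1f(m)$ and $A=\ceil{k^\gamma}\leq k$. Then $p\ge\max\set{m,k^{1-\gamma}m/4}$. Since $f(x)/x^\beta$ is non-decreasing,
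$$L(p)/r\ge ck^{\beta(1-\gamma)}=ck^{(1+\gamma)/2}.$$
It follows that
\begin{equation}\label{eq:fixed}
\Pr\big(|W_{km}|\leq K_1f(m)\big)\leq C\exp(-ck^\gamma).
\end{equation}

Now stop at the first $t\ge km$ with $|W_t|\leq f(m)$, if there is one, and let $jm$ be the least multiple of $m$ with $jm\ge t$. By Markov's inequality, $|W_{jm}|\leq f(m)+2L(m)\leq K_1f(m)$ with conditional probability at least $\frac12$. Summing \eqref{eq:fixed} over $j\ge k$, we get
$$\Pr\big(|W_t|\leq f(m)\text{ for some }t\ge km\big)\leq C\exp(-ck^\gamma).$$
Given $1\leq x\leq n$, take $m=\ceil{n/x}$ and $k=\floor{n/m}\ge x/4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:occ}]
Theorem~\ref{thm:small} gives $\Pr(|W_t|\leq f(m))\leq Ce^{-c(t/m)^\gamma}$ for $t\ge m$, so the expected time is at most $Cm$. Conversely, $\E|W_t|\leq f(m)/2$ for all $t\leq cm$, and each such $t$ contributes at least $\frac12$.
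\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
By Lemma~\ref{lem:max}(2) and the Borel--Cantelli lemma, $|W_n|\leq2K_0L(n)\log n$ for all large $n$. This gives the last inequality.

Let $0<a<\overline\beta(2\underline\beta-1)/(2\overline\beta-1)$; in particular $a<\underline\beta$. For a small $\eps>0$, take $r=n^a$, $m=\lceil n^{a/\overline\beta-\eps}\rceil$ and $A=\ceil{n^\eps}$ in Proposition~\ref{prop:small}. For large $n$ we have $r\ge K_0L(m)$ and $L(p)\ge n^{\underline\beta-2\eps}$, so
$$\frac{L(p)^2}{kr^2}\ge\tfrac12\,n^{2\underline\beta-1-a(2-1/\overline\beta)-5\eps},\qquad\frac{L(p)}r\ge n^{\underline\beta-a-2\eps}.$$
Both exponents are positive when $\eps$ is small enough. Hence $\sum_n\Pr(|W_n|\leq n^a)<\infty$, and the first inequality follows.
\end{proof}

\section{An extremal length function in a single layer}\label{sec:layer}

Fix $\frac12<\beta<1$. In this section all constants depend only on $\beta$. We put $\alpha=\frac1{2\beta+1}$, so that
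$$\gamma=1-2\alpha,\qquad1-\alpha=2\alpha\beta>\tfrac12.$$

Let $G=\Z/5\Z*\Z/5\Z$. The eight non-trivial elements of the two factors are called letters, and $\mu$ is uniform on them. We identify $g\in G$ with its reduced word, and write $\ell(g)$ for the number of letters in it. In each factor we give the letters $\pm1$ the labels $\pm(1,1)$, and the letters $\pm2$ the labels $\pm(1,-1)$. Thus inverting a letter negates its label. The labels of a uniformly chosen word of given length are independent and uniform in $\set{\pm1}^2$.

\begin{prop}\label{prop:layer}
Let $k$ be a large enough integer, let $K=\lceil k^{1/(1-\beta)}\rceil$, and let $m\ge K^2$ be even. Write $\tau(g)=\ell(g)/m$. There is a length function $\Lambda$ on $G$ with the following properties, where $X$ is a uniformly chosen word with $\tau(X)=J$.
\begin{enumerate}
\item $\min\set{1,\tau(g)}\leq\Lambda(g)\leq\tau(g)$ for all $g$.
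\item If $1\leq J\leq K$, then $\E\Lambda(X)\leq CJ^\beta$ and $\Pr(\Lambda(X)\ge cJ^\beta)\ge\frac12$.
\item If $J\leq k$, then $\Pr(\Lambda(X)\leq2)\ge\exp(-Ck^\gamma)$.
\end{enumerate}
\end{prop}

We read a word as instructions for a vehicle in the plane. The first coordinates of the labels steer it, and the second coordinates drive it forward or backward. We declare a word to be short if it drives far along an almost straight line and then backs up to where it began. A typical word cannot profit from these shortcuts. It keeps turning around, and after each half turn the starting point of a shortcut would have to be moved to the opposite side of the vehicle.

\subsection{The position of a word}
Let $\Omega=\set0\cup\set{2^{-j}:j\in\Z,\ 1\leq2^j\leq K}$. For a word $g$ with labels $(\eta_j,\xi_j)_{j=1}^\ell$, put
$$Y_j=\frac{\eta_1+\dots+\eta_j}{\sqrt m},\qquad\chi_j=\sgn(\xi_{j+1}+\dots+\xi_{j+m}),$$
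where $\sgn0=0$. Let $Y(g)=Y_\ell$. For $\omega\in\Omega$ define
$$\rho_\omega(g)=e^{\mathrm i\omega Y(g)},\qquad z_\omega(g)=\frac1m\sum_{j=0}^{\ell-m}\chi_j\,e^{\mathrm i\omega Y_{j+m/2}},\qquad\hat z_\omega(g)=\frac{z_\omega(g)}{\rho_\omega(g)}.$$
The function $z_0=\hat z_0$ is real. It is a counting quasimorphism in the sense of Brooks \cite{Br}, and the $z_\omega$ are twisted versions of it. Let $Z(g)=\max_\omega|z_\omega(g)|$, and let $Z^*(g)$ be the maximum of $Z$ over the subwords of $g$. Clearly $Z^*(g)\leq\tau(g)$.

\begin{lem}\label{lem:cocycle}
We have $z_\omega(g^{-1})=-\hat z_\omega(g)$ and $|\rho_\omega(gh)-\rho_\omega(g)\rho_\omega(h)|\leq3/\sqrt m$. If $\tau(h)\leq K$, then
$$z_\omega(gh)=z_\omega(g)+\rho_\omega(g)z_\omega(h)+O(1).$$
\end{lem}
\begin{proof}
We omit $\omega$. Inverting a word reverses and negates its labels, which gives the first identity. If $gh$ is reduced as written, then the two sides of the last identity differ by fewer than $m$ summands, each of modulus at most $1/m$.

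In general $g=g'sq$, $h=q^{-1}s'h'$ and $gh=g'(ss')h'$, all reduced as written, where $s,s'$ are either both absent or are letters of the same factor with $ss'\neq\id$. Since $|\rho(ss')-\rho(s)\rho(s')|\leq3/\sqrt m$, the claim about $\rho$ follows. By the cases already proved, the contributions of $q$ and $q^{-1}$ cancel, and
\begin{align*}
z(g)+\rho(g)z(h)&=z(g')+\rho(g')\rho(s)\rho(s')z(h')+O(1),\\
z(gh)&=z(g')+\rho(g')\rho(ss')z(h')+O(1).
\end{align*}
As $|z(h')|\leq K\leq\sqrt m$, the right sides differ by $O(1)$.
\end{proof}

\begin{lem}\label{lem:typicalZ}
If $J\ge1$, then $\E Z^*(X)\leq C\sqrt J\log(2J)$.
\end{lem}
\begin{proof}
Condition on the $\eta_j$. For a subword $v$, $|z_\omega(v)|$ is the modulus of the sum defining $z_\omega(X)$, restricted to an interval of indices. By Lemma~\ref{lem:A1}, its maximum over $v$ has mean at most $C\sqrt J$. We use this for $\omega=0$ and for the $O(\log(2J))$ frequencies $\omega>1/J$.

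For $0<\omega\leq1/J$ we subtract the sum for $\omega=0$. The remaining coefficients are at most $\omega\max_j|Y_j|$ in modulus, and $\E\max_j|Y_j|\leq2\sqrt J$. So these frequencies add at most $C\sum_{\omega\leq1/J}\omega J\leq C$.
\end{proof}

\subsection{The short words}
The \textbf{depth} of a prefix $v$ of a word $u$ is $1+\min\set{\tau(v),\tau(u)-\tau(v)}$. The constant $C_1\ge1$ below is chosen in Lemma~\ref{lem:arch}.

\begin{defn}
A word $u$ is an \textbf{arch} if $\tau(u)\leq k$, $Z(u)\leq C_1$, and every prefix $v$ of $u$ or of $u^{-1}$, of depth $t$, satisfies
\begin{equation}\label{eq:arch}
\frac{t^{1-\alpha}}{C_1}-C_1\leq\Re\hat z_\omega(v)\leq C_1t^{1-\alpha}\qquad\text{for all }\omega\in\Omega\text{ with }\omega\leq t^{-\alpha}.
\end{equation}
\end{defn}

\begin{lem}\label{lem:arch}
If $C_1$ is large enough, $J\leq k$ and $\ell(X)$ is even, then $X$ is an arch with probability at least $\exp(-Ck^\gamma)$.
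\end{lem}
\begin{proof}
Call a word \emph{rising} if each of its prefixes $v$, with $t=1+\tau(v)$, satisfies $|Y(v)|\leq t^\alpha/2$, and satisfies \eqref{eq:arch} with a constant $C_2$ in place of $C_1$. We first show that for a suitable $C_2$, a uniform word of length $\ell(X)/2$ is rising with probability at least $\exp(-Ck^\gamma)$.

By Lemma~\ref{lem:A3}, the condition on $Y$ holds with such a probability. Fix $\eta$ for which it holds. Let $\mathrm Q$ be the law under which the $\xi_j$ are independent with means $m^{-1/2}(1+j/m)^{-\alpha}$. Its relative entropy with respect to the uniform law is
$$H\leq\frac1m\sum_{j\leq km}(1+j/m)^{-2\alpha}\leq Ck^\gamma.$$
By Lemma~\ref{lem:A2}, $\E_{\mathrm Q}\chi_j$ is of order $(1+j/m)^{-\alpha}$. If $\omega\leq t^{-\alpha}$, then all the angles $\omega(Y_{j+m/2}-Y(v))$ occurring in $\hat z_\omega(v)$ lie in $[-1,1]$, so their cosines are at least $\frac12$. Therefore
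$$ct^{1-\alpha}-C\leq\E_{\mathrm Q}\Re\hat z_\omega(v)\leq Ct^{1-\alpha}.$$

For a power of two $T\ge1$, let $\Delta_T$ be the maximum of $|z_\omega(v)-\E_{\mathrm Q}z_\omega(v)|$ over the prefixes with $T\leq t<2T$ and the frequencies $\omega\leq T^{-\alpha}$. The coefficients of $z_\omega-z_0$ are at most $\omega T^\alpha$ in modulus, and these numbers sum to at most $2$ over $\omega$. So Lemma~\ref{lem:A1} gives $\E_{\mathrm Q}\Delta_T\leq C\sqrt T$. Fix $\frac12<\delta<1-\alpha$. By Markov's inequality and a union bound, with $\mathrm Q$-probability at least $\frac12$ we have $\Delta_T\leq CT^\delta$ for all $T$. On this event the word is rising, if $C_2$ is large. By the entropy inequality, an event of $\mathrm Q$-probability at least $\frac12$ has uniform probability at least $\frac14e^{-2H}$. This proves the claim about rising words.

Write $X=u_1u_2^{-1}$ with $\ell(u_1)=\ell(u_2)$. The label sequences of $u_1$ and $u_2$ are independent and uniform. Sort the rising label sequences into classes according to the integer parts of $kY$ and of the real and imaginary parts of all the $z_\omega$. As $|\Omega|\leq C\log k$, there are at most $\exp(C\log^2k)$ classes. By the Cauchy--Schwarz inequality, $u_1$ and $u_2$ are rising and in the same class with probability at least $\exp(-Ck^\gamma)$.

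On this event $|Y(u_1)-Y(u_2)|\leq1/k$ and $|z_\omega(u_2)|\leq k$, so Lemma~\ref{lem:cocycle} gives
$$z_\omega(X)=z_\omega(u_1)-\frac{\rho_\omega(u_1)}{\rho_\omega(u_2)}z_\omega(u_2)+O(1)=O(1).$$
A prefix $v$ of $X$ of depth $t$ is either a prefix of $u_1$ with $1+\tau(v)=t$, or equals $Xv'$ for a prefix $v'$ of $u_2$ with $1+\tau(v')=t$. In the second case $\hat z_\omega(v)=\hat z_\omega(v')+O(1)$ by Lemma~\ref{lem:cocycle}. The same applies to $X^{-1}=u_2u_1^{-1}$. Hence $X$ is an arch if $C_1$ is large.
\end{proof}

We consider factorizations $g=g_1\cdots g_N$ with two kinds of factors. A factor is either an arch, of weight $1$, or a \emph{plain} factor, which is an arbitrary element $g_s$ with weight $1+\tau(g_s)^\beta+Z^*(g_s)$. Let $\Lambda_0(g)$ be the infimum of the total weight of such a factorization. The weights are invariant under inversion, so $\Lambda_0$ is a length function.

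\subsection{Lower bound for a typical word}

\begin{lem}\label{lem:long}
If $1\leq J\leq K$, then $\Pr(\Lambda_0(X)\ge cJ^\beta)\ge\frac12$.
\end{lem}
\begin{proof}
We will choose a small $\eps\leq\frac12$, a large power of two $T_0$, and then a large $J_0$. Constants written $C$ in this proof do not depend on these choices. Since $\Lambda_0(X)\ge1$, we may assume $J\ge J_0$.

Fix $B\ge2$ with $B^{1-\alpha}\ge4C_1^2$. For a power of two $T$, let $R_T=T^{1-\alpha}$, and let $\omega_T$ be the largest integer power of two not exceeding $(BT)^{-\alpha}$. Call $T$ \emph{relevant} if $T\ge T_0$ and $R_T\leq\eps J^\beta$. In that case $T^\alpha\leq\sqrt K$, so $\omega_T\in\Omega$ because $K$ is large.

\emph{Good positions.} Extend the labels of $X$ to an infinite independent sequence. Let $X_i$ be the prefix of length $i$. Let $b_{i,T}$ be the shortest word that begins right after position $i$ and has $|Y(b_{i,T})|\ge\pi/\omega_T$. Then
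$$\rho_{\omega_T}(b_{i,T})=-1+O(m^{-1/2}),\qquad\E\tau(b_{i,T})\leq CT^{2\alpha}=CR_T^{1/\beta}.$$
The length of $b_{i,T}$ depends only on $\eta$, so Lemma~\ref{lem:A1} gives $\E|z_\omega(b_{i,T})|^2\leq CR_T^{1/\beta}$ for each $\omega$.

Call a position $0\leq i\leq Jm/2$ \emph{good} if $|z_0(X_i)|\leq\eps J^\beta/(4C_1)$ and, for every relevant $T$,
$$\tau(b_{i,T})\leq R_TJ^{1-\beta},\qquad\max\set{|z_0(b_{i,T})|,|z_{\omega_T}(b_{i,T})|}\leq\frac{R_T}{4C_1}.$$
Then $\tau(b_{i,T})\leq J/2$, so $b_{i,T}$ is a subword of $X$. By Markov's inequality, a position fails to be good with probability at most
$$C\eps^{-2}J^{1-2\beta}+C\sum_{T\text{ relevant}}\left((R_T/J^\beta)^{1/\beta-1}+R_T^{1/\beta-2}\right).$$
The sum consists of two geometric series, and $\frac12<\beta<1$. So this is at most $\frac14$ for suitable $\eps,T_0,J_0$. Hence with probability at least $\frac12$ there are at least $Jm/4$ good positions, and we assume this from now on.

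\emph{Following a factorization.} Let $X=g_1\cdots g_N$ have total weight $w$. We must show $w\ge cJ^\beta$, so we may assume $w\leq J^\beta$. Then $\tau(g_s)\leq K$ for all $s$. By Lemma~\ref{lem:cocycle}, the value of $Z$ on a product of consecutive factors is at most $C$ times their total weight.

Reading the words $g_1,\dots,g_N$ in turn gives a path from $\id$ to $X$ in the Cayley graph. Any such path visits $X_i$ before its first visit to $X_{i+1}$. Looking at these first visits, we can write
$$X_i=g_1\cdots g_{s(i)-1}v_i,$$
where $v_i$ is a prefix of $g_{s(i)}$ and $s(i)$ is non-decreasing. The pair $(s(i),v_i)$ determines $i$.

A plain factor of weight $w'$ has at most $2m(w')^{1/\beta}\leq2mJ^{1-\beta}w'$ prefixes. An arch has at most $2T_0m$ prefixes of depth less than $T_0$. Together these account for at most $2T_0mJ^{1-\beta}w$ positions. Call the remaining good positions \emph{deep}.

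\emph{The cost of a deep position.} Let $i$ be deep. Then $g_{s(i)}$ is an arch, and the depth of $v_i$ lies in $[T,2T)$ for a power of two $T\ge T_0$. If $T$ is not relevant, then $z_0(v_i)\ge\eps J^\beta/C_1-C_1$. Comparing with $z_0(X_i)$, for large $J_0$ we get
$$Cw\ge|z_0(g_1\cdots g_{s(i)-1})|\ge\eps J^\beta/(2C_1),$$
and we are done. So we may assume that $T$ is relevant for every deep $i$.

Put $b=b_{i,T}$ and $i'=i+\ell(b)$, and let $w(i)\ge1$ be the total weight of $g_{s(i)},\dots,g_{s(i')}$. Since $g_{s(i)}\cdots g_{s(i')-1}=v_i\,b\,v_{i'}^{-1}$, Lemma~\ref{lem:cocycle} gives
\begin{equation}\label{eq:swing}
\big|\hat z_\omega(v_i)+z_\omega(b)-\rho_\omega(b)\hat z_\omega(v_{i'})\big|\leq Cw(i)\qquad(\omega\in\Omega).
\end{equation}
We claim that $R_T\leq Cw(i)$. There are three cases.
\begin{itemize}
\item If $g_{s(i')}$ is plain, take $\omega=0$. We have $z_0(v_i)\ge R_T/C_1-C_1$ and $|z_0(v_{i'})|\leq w(i)$.
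\item If $g_{s(i')}$ is an arch and $v_{i'}$ has depth at least $BT$, take $\omega=0$. We have $z_0(v_{i'})\ge4C_1R_T-C_1$ and $z_0(v_i)\leq2C_1R_T$.
\item If $g_{s(i')}$ is an arch and $v_{i'}$ has depth less than $BT$, take $\omega=\omega_T$. Now \eqref{eq:arch} applies to both prefixes, so $\Re\hat z_\omega(v_i)\ge R_T/C_1-C_1$ and $\Re\hat z_\omega(v_{i'})\ge-C_1$. Moreover $-\rho_\omega(b)\hat z_\omega(v_{i'})=\hat z_\omega(v_{i'})+O(1)$.
\end{itemize}
In each case $|z_\omega(b)|\leq R_T/(4C_1)$, and the claim follows from \eqref{eq:swing}.

The claim has two consequences. First, $i'-i\leq mR_TJ^{1-\beta}\leq CmJ^{1-\beta}w(i)$. Second, if $T_0$ is large then $w(i)>1$, so $s(i')>s(i)$.

\emph{Counting.} Choose the first deep position $i$, then the first deep position which is at least $i'$, and so on. The intervals $[i,i')$ so obtained cover all deep positions. Since $s(i')>s(i)$, each factor contributes to at most two of the corresponding weights $w(i)$. So there are at most $CmJ^{1-\beta}w$ deep positions. Counting all good positions gives $Jm/4\leq CT_0mJ^{1-\beta}w$, that is, $w\ge cJ^\beta$.
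\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:layer}]
Let $\Lambda(g)$ be the infimum of $\sum_s\min\set{\tau(g_s),\Lambda_0(g_s)}$ over all factorizations of $g$ into non-trivial elements. This is a length function, and it satisfies (1) because $\Lambda_0\ge1$ away from $\id$.

We have $\Lambda\leq\Lambda_0\leq1+\tau^\beta+Z^*\leq2+2\tau$. Together with Lemma~\ref{lem:typicalZ}, this gives the first half of (2). Next, in a given factorization, merge each run of factors that are charged $\tau$ into one factor. The number of runs exceeds the number of other factors by at most one, and each of those costs at least $1$. It follows that $\Lambda_0\leq2+3\Lambda$. Thus $\Lambda(X)\ge\Lambda_0(X)/5$ when $J\ge1$, and Lemma~\ref{lem:long} gives the second half of (2). Finally, (3) follows from Lemma~\ref{lem:arch}, after removing the last letter if $\ell(X)$ is odd.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

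\begin{proof}[Proof of Theorem~\ref{thm:main}, upper scaling function]
For $j\ge2$, let $u_j$ be the least $u\ge0$ with $\Pr(M_{2^j}>u)\leq1/j$. The sequence $u_j$ is non-decreasing, and $\Pr(M_{2^j}\ge u_j)\ge1/j$. Put $\overline h(n)=u_j$ for $2^j\leq n<2^{j+1}$.

By Lemma~\ref{lem:max}(3), $u_j\ge L(2^j)/2$ for large $j$. Let $k=\ceil{\log j}$ and $m=\ceil{2^j/k}$. Since $M_{2^j}$ is at most a sum of $k$ independent copies of $M_m$, Lemma~\ref{lem:max}(2) gives
$$\Pr\big(M_{2^j}>3kK_0L(m)\big)\leq2^ke^{-3k}\leq1/j.$$
So $u_j\leq3kK_0L(m)$, and $\overline h$ satisfies the stated bounds.

By Lemma~\ref{lem:max}(1), $\Pr(M_{2^{j+1}}>4(u_j+1))\leq2/j^2$. Hence $\limsup|W_n|/\overline h(n)<\infty$ almost surely. On the other hand, the events
$$\Big\{\max_{2^j\leq t\leq2^{j+1}}d(W_{2^j},W_t)\ge u_j\Big\}$$
are independent and have probabilities at least $1/j$, so infinitely many of them occur. On each of them, $|W_t|\ge u_j/2-1$ for some $2^j\leq t<2^{j+1}$. Thus the $\limsup$ is positive.
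\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, lower scaling function]
Let $h_0(n)=f(n/(\log\log n)^\kappa)$, which is defined and non-decreasing for large $n$. Apply Theorem~\ref{thm:small} with $n=2^j$ and $x=(C\log j)^\kappa$. If $C$ is large, the resulting probabilities are summable. Therefore
\begin{equation}\label{eq:envelope}
\liminf_{n\to\infty}|W_n|/h_0(n)>0\quad\text{almost surely.}
\end{equation}

It remains to enlarge $h_0$ so that the $\liminf$ becomes finite and stays positive. Write $F_n(u)=\Pr(|W_t|\leq u\text{ for some }t\ge n)$. By Markov's inequality, $F_n(K_1f(n))\ge\frac12$. Fix an integer $l\ge1$. Since $f(n)/x\leq f(n/x)$, Theorem~\ref{thm:small} provides an integer $i_l$ such that $F_n(4^{-i_l}K_1f(n))<2^{-1-li_l}$ for all large $n$. Go down the levels $4^{-i}K_1f(n)$, $0\leq i<i_l$, and stop at the first one after which $F_n$ drops by a factor of at least $2^l$. This level $u=u(n,l)$ satisfies
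$$4^{-i_l}K_1f(n)\leq u\leq K_1f(n),\quad F_n(u)\ge2^{-1-li_l},\quad F_n(u/4)\leq2^{-l}F_n(u).$$

We choose times $0=N_0<n_1<N_1<n_2<\cdots$ and radii $r_s=u(n_s,l_s)$ inductively, starting with $l_1=1$ and $r_0=0$. Take $n_s$ so large that $r_s\ge\max\set{N_{s-1},r_{s-1}}$. Then take $N_s$ so large that
$$\Pr\Big(\min_{n_s\leq t\leq N_s}|W_t|\leq r_s\Big)\ge\tfrac12F_{n_s}(r_s).$$
We keep the current value of $l$ until the sum of $F_{n_s}(r_s)$ over the indices with $l_s=l$ exceeds $1$, which takes finitely many steps, and then increase $l$ by one. As a result,
$$\sum_sF_{n_s}(r_s)=\infty,\qquad\sum_sF_{n_s}(r_s/4)\leq\sum_l2^{1-l}<\infty.$$

Put $\underline h(n)=\max\set{h_0(n),r_s}$ for $n_s\leq n<n_{s+1}$. This function is non-decreasing, and $h_0\leq\underline h\leq K_1f$. The convergent series and \eqref{eq:envelope} show that $\liminf|W_n|/\underline h(n)>0$ almost surely. The events
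$$\Big\{\min_{n_s\leq t\leq N_s}d(W_{N_{s-1}},W_t)\leq2r_s\Big\}$$
are independent. Since $|W_{N_{s-1}}|\leq r_s$, their probabilities are at least $\frac12F_{n_s}(r_s)$, so infinitely many of them occur. Hence $\liminf|W_n|/\underline h(n)\leq3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We use the group and the walk of Section~\ref{sec:layer}. A word of length $\ell\ge1$ has one neighbour of length $\ell-1$, three of length $\ell$ and four of length $\ell+1$. It follows that, given its length, $W_n$ is a uniformly chosen word. It also follows that $\E\ell(W_n)\ge3n/8$, so $\Pr(\ell(W_n)\ge n/4)\ge\frac16$.

With $C$ as in Proposition~\ref{prop:layer}(3), define for $j\ge j_0$
$$k_j=\floor{(C^{-1}\log j)^\kappa},\qquad m_{j+1}=\big\lceil k_j^{1/(1-\beta)}\big\rceil m_j,\qquad n_j=k_jm_j.$$
We take $j_0$ large, and then $m_{j_0}$ even and large. Then Proposition~\ref{prop:layer} applies to each pair $(k_j,m_j)$ and yields a length function $\Lambda_j$. Set
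$$|g|=\sum_{j\ge j_0}\min\set{m_j^\beta\Lambda_j(g),\ m_{j+1}^\beta}.$$
The $j$-th term is at most $m_j^{\beta-1}\ell(g)$, and $m_{j+1}\ge2m_j$. So this is a length function, with $|W_1|\leq1$ if $m_{j_0}$ is large. Summing the terms before and after the $j$-th one, we get for every $j$
\begin{equation}\label{eq:layers}
|g|\leq Cm_j^\beta+m_j^\beta\Lambda_j(g)+Cm_{j+1}^{\beta-1}\ell(g).
\end{equation}

Let $m_j\leq n<m_{j+1}$. By \eqref{eq:layers} and parts (1) and (2) of Proposition~\ref{prop:layer}, $\E|W_n|\leq Cn^\beta$. The same two parts show that if $\ell(W_n)\ge n/4$, then $\Lambda_j(W_n)\ge c(n/m_j)^\beta$ with conditional probability at least $\frac12$. Hence $\E|W_n|\simeq n^\beta$.

Since $n_j\leq m_{j+1}$, the events $\{\Lambda_j(W_{m_j}^{-1}W_{n_j})\leq2\}$ are independent. By part (3), their probabilities are at least $1/j$, so infinitely many of them occur. On the $j$-th event $\Lambda_j(W_{n_j})\leq3$, because $\Lambda_j(W_{m_j})\leq1$. Also $m_{j+1}^{\beta-1}n_j\leq m_j^\beta$. So \eqref{eq:layers} gives
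$$|W_{n_j}|\leq Cm_j^\beta=\frac{Cn_j^\beta}{k_j^\beta}\leq\frac{Cn_j^\beta}{(\log\log n_j)^{\beta\kappa}},$$
where we used $\log\log n_j\leq C\log j$. Thus $\liminf|W_n|(\log\log n)^{\beta\kappa}/n^\beta$ is almost surely finite. It is positive by \eqref{eq:envelope}.
\end{proof}

\appendix

\section{Estimates for independent signs}\label{app}

Let $m\ge2$, and let $\xi_1,\xi_2,\dots$ be independent random signs, not necessarily fair. As before, $\chi_j=\sgn(\xi_{j+1}+\dots+\xi_{j+m})$.

\begin{lem}\label{lem:A1}
For $J\ge1$ and complex numbers $a_j$ with $|a_j|\leq1$,
$$\E\max_{n\leq Jm}\Big|\frac1m\sum_{0\leq j<n}a_j(\chi_j-\E\chi_j)\Big|^2\leq CJ.$$
\end{lem}
\begin{proof}
Split the sum according to the residue of $j$ modulo $m$. Each class has at most $J+1$ terms, which are independent, centred and bounded by $2$. By Doob's inequality, its largest partial sum has $L^2$-norm at most $C\sqrt J$. Now average over the $m$ classes.
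\end{proof}

\begin{lem}\label{lem:A2}
Let $0<\eps\leq1$, and suppose that the means of $\xi_{j+1},\dots,\xi_{j+m}$ lie between $\eps/(2\sqrt m)$ and $\eps/\sqrt m$. Then $c\eps\leq\E\chi_j\leq C\eps$.
\end{lem}
\begin{proof}
Since $\E\chi_j$ is non-decreasing in each mean, we may assume that all the means equal $\tanh\vartheta$, with $\vartheta$ of order $\eps/\sqrt m$. Let $S$ be the sum of the $m$ signs. Then $\Pr(S=s)=e^{2\vartheta s}\Pr(S=-s)$, so $\E\chi_j=\E\tanh(\vartheta|S|)$. We have $m\leq\E S^2\leq2m$ and $\E S^4\leq Cm^2$. The upper bound follows from $\E|S|\leq\sqrt{2m}$, and the lower bound from the Paley--Zygmund inequality.
\end{proof}

\begin{lem}\label{lem:A3}
Let $0<\alpha<\frac12$, and let $S_j$ be a simple random walk on $\Z$. There is $C=C(\alpha)$ such that for all $m\ge C$ and $k\ge1$,
$$\Pr\left(|S_j|\leq\tfrac12\sqrt m\,(1+j/m)^\alpha\text{ for all }j\leq km\right)\ge\exp(-Ck^{1-2\alpha}).$$
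\end{lem}
\begin{proof}
By Donsker's theorem there is $c>0$ such that the following holds for all large $w$. A walk started anywhere in $[-w/2,w/2]$ stays in $[-w,w]$ for $\ceil{w^2}$ steps and ends in $[-w/2,w/2]$ with probability at least $c$.

Put $w_j=\frac12\sqrt m\,(1+j/m)^\alpha$. Cut time into consecutive blocks, where a block starting at time $j$ has length $\lceil w_j^2\rceil$. For $T\ge1$, at most $CT^{1-2\alpha}$ blocks start at times with $T\leq1+j/m<2T$. So at most $Ck^{1-2\alpha}$ blocks are needed to reach time $km$. As $w_j$ is increasing, the claim follows from the Markov property.
\end{proof}

\end{document}
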